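\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rems}{Remarks}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Dist}{{\rm Dist}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\id}{{\rm id}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Ort}{{\rm O}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Sp}{{\rm Sp}}

\begin{document}

\title{A double centraliser theorem for the finite symplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
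R.~Tange proved that, over an infinite field, the symplectic group $\Sp_{2m}$ and a version of the Brauer algebra generate each other's centralisers on $\bigoplus_{r=0}^s\ot^rV$. We determine the exact range of both halves of this theorem over the field with $q$ elements. The Brauer algebra gives the centraliser of the group if and only if $2s<(2m+1)(q-1)$, and the group gives the centraliser of the Brauer algebra if and only if $s<q$. For the first half we also find the exact range for the general linear and orthogonal groups. Finally we show that, in characteristic at least $2(m^2+m-1)$, the algebra generated by the group is its own double centraliser if and only if $s<q$ or $s\ge m(m+1)(q-1)$ or $(m,q,s)=(1,3,3)$.
\end{abstract}

\maketitle

\section*{Introduction}
In this note $k$ is a finite field with $q=p^\ell$ elements, $K$ is its algebraic closure, $m$ and $s$ are positive integers and, except in Theorem~\ref{thm.other}, $n=2m$. We put $V=K^n$, $T^{\le s}(V)=\bigoplus_{r=0}^s\ot^rV$, $G=\Sp_n(K)$ and $\Gamma=\Sp_n(k)$. The {\it enveloping algebra} $\mc E^{\le s}(H)$ of a subgroup $H$ of $G$ is the span of its image in $\End_K(T^{\le s}(V))$. The {\it double centraliser theorem} for $H$ acting on $T^{\le s}(V)$ is the assertion that $\mc E^{\le s}(H)$ equals the centraliser of its centraliser. Spans and centralisers commute with field extension, so our results on $\Gamma$ hold equally with $k^n$ in place of $V$.

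Tange \cite[Thm.~3]{T} extended results of Brauer \cite{Br} and Weyl \cite{Wey} to all infinite fields. He defined a diagram algebra $\mf B_{\le s}(n)$ which acts on $T^{\le s}(V)$ by the maps built from place permutations, contractions with the symplectic form and insertions of the invariant $2$-tensor. Over $K$ his theorem says that
\begin{equation}\label{eq.tange}
\begin{split}
&\End_G(T^{\le s}(V))\text{ is the image of }\mf B_{\le s}(n),\text{ and}\\
&\End_{\mf B_{\le s}(n)}(T^{\le s}(V))=\mc E^{\le s}(G).
\end{split}
\end{equation}
The version for $\ot^sV$ and the ordinary Brauer algebra $\mf B_s(n)$ is due to Dipper, Doty and Hu \cite{DDH}, and its orthogonal analogue to Doty and Hu \cite{DH}. These papers also assume an infinite field. The criterion of Hu and Xiao \cite{HX} works over any field, but it concerns the Schur algebra, which the finite group need not span. The work closest to ours is that of Benson and Doty \cite{BD} on $\GL_n(k)$. They proved both halves of Schur--Weyl duality on $\ot^sV$ for $s<q$. They also showed that the symmetric group spans the centraliser of $\GL_n(k)$ if $s<n$, and that it does not if $n=2$, $q=p$ and $s$ is large.

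In Section~\ref{s.invariants} we find the degrees in which $\Gamma$ has more multilinear invariants than $G$. In Section~\ref{s.duality} we deduce that, with $\Gamma$ in place of $G$, the first statement of \eqref{eq.tange} holds precisely when $2s<(n+1)(q-1)$ and the second precisely when $s<q$. This settles the range of both statements over every field. The same method replaces the two conditions of Benson and Doty for the centraliser of $\GL_n(k)$ by the necessary and sufficient condition $s<n(q-1)$.

Once the centraliser of $\Gamma$ is bigger than the Brauer algebra, the double centraliser theorem for $\Gamma$ may become true again. In Section~\ref{s.doublecentraliser} we show that it does so for $s\ge m(m+1)(q-1)$. If $p\ge2(m^2+m-1)$, which is no restriction for $m=1$, then we show that it fails for all $s$ with $q\le s<m(m+1)(q-1)$, with one exception. For smaller $p$ we decide only part of this interval. That section uses a filtration of Bendel, Nakano and Pillen \cite{BNP} and the Frobenius splitting of flag varieties of Mehta and Ramanathan \cite{MR}.

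\section{Multilinear invariants of the finite symplectic group}\label{s.invariants}

Let $W$ be a $K$-vector space with a fixed basis. We call the basis vectors {\it letters} and their tensor products {\it words}. A word {\it occurs} in $z\in\ot^wW$ if its coefficient in $z$ is nonzero. The first lemma is proved by an inclusion-exclusion argument of a familiar kind.

\begin{lem}\label{lem.twoletters}
Let $x$ and $y$ be distinct letters. Let $D_j$ map each word to the sum of the words obtained by changing $j$ of its letters $x$ into $y$. Assume that $D_jz=0$ for $0<j<q$. If a word occurring in $z$ has $a$ letters $x$ and $c$ letters $y$, then $c\ge\min(a,q-1)$.
\end{lem}

\begin{proof}
Suppose that $c+1\le\min(a,q-1)$. Let $\Omega$ be the set of positions of $x$ and $y$ in the given word and let $Y_0$ be the set of positions of $y$. For $Y\subseteq\Omega$ with $|Y|=c$, let $z_Y$ be the coefficient in $z$ of the word which has $y$ on $Y$, has $x$ on $\Omega\setminus Y$ and agrees with the given word elsewhere. For $A\subseteq\Omega$ put $g(A)=\sum_{Y\subseteq A}z_Y$. If $|A|=c+j$ with $0<j<q$, then $g(A)$ is a coefficient of $D_jz$ and so is zero. Choose $Z\subseteq\Omega\setminus Y_0$ with $|Z|=c+1$. Then
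$$z_{Y_0}=g(Y_0)=\sum_{A\subseteq Z}(-1)^{|A|}g(Y_0\cup A)=\sum_Yz_Y\sum_{Y\setminus Y_0\subseteq A\subseteq Z}(-1)^{|A|}.$$
Each inner sum vanishes, since $|Y\setminus Y_0|<|Z|$. This contradicts $z_{Y_0}\ne0$.
\end{proof}

Now fix distinct letters $x$ and $x'$. The {\it level} of a word is the number of its letters $x$ minus the number of its letters $x'$. This defines a grading of $\ot^wW$. For a third letter $y$ we consider families $u(c)$, $c\in K$, of endomorphisms of $W$ of the form
\begin{equation}\label{eq.family}
u(c)x=x+cy+\kappa c^2x',\qquad u(c)x'=x',\qquad u(c)v=v+\kappa_vcx'.
\end{equation}
Here $v$ runs through the letters other than $x$ and $x'$, and $\kappa,\kappa_v\in K$ are constants. Write $\sum_jc^jE_j$ for the action of $u(c)$ on $\ot^wW$. Then $E_j$ lowers the level by $j$.

\begin{lem}\label{lem.leading}
The following holds.
\begin{enumerate}[(i)]
\item If $t\ne0$ is fixed by $u(c)$ for all $c\in k$, then its component $z$ of highest level satisfies $E_jz=0$ for $0<j<q$. This also holds for the family which maps $x$ to $x+cx'$ and fixes the other letters.
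\item Let $u(c)$ be as in \eqref{eq.family} and let $z\ne0$ satisfy $E_jz=0$ for $0<j<q$. Let $a$ be the least number of letters $x$ in a word occurring in $z$. Then each word occurring in $z$ with $a$ letters $x$ has at least $\min(a,q-1)$ letters $y$.
\end{enumerate}
\end{lem}

\begin{proof}
(i).\ The functions $c,c^2,\ldots,c^{q-1}$ on $k$ are linearly independent and $c^q=c$. So $\sum_{i\ge0}E_{j+i(q-1)}t=0$ for $0<j<q$. The component of this sum in the highest possible level is $E_jz$. For the second family $E_j$ lowers the level by $2j$ and the argument is the same.

(ii).\ The operator $E_j$ lowers the number of letters $x$ by at most $j$, and the part of it which lowers this number by exactly $j$ is $D_j$. Let $z_a$ be the part of $z$ with $a$ letters $x$. Then $D_jz_a$ is the part of $E_jz$ with $a-j$ letters $x$. So Lemma~\ref{lem.twoletters} applies to $z_a$.
\end{proof}

We turn to the symplectic group. The letters of $V$ are the standard basis vectors $e_1,\ldots,e_n$, and the symplectic form pairs $e_i$ with $e_{i'}$, where $i'=n+1-i$. Let $T$ and $B$ be the groups of diagonal and of upper triangular matrices in $G$. For $i\le m$ the vectors $e_i$ and $e_{i'}$ have weights $\ve_i$ and $-\ve_i$ in $\mb Z^m$. The positive roots are $\ve_i\pm\ve_j$, $i<j$, and $2\ve_i$. For a weight $\mu$ we put $|\mu|=\sum_i|\mu_i|$. For a root $\alpha$ the root subgroup consists of the matrices $u_\alpha(c)=1+cX_\alpha$, and we choose $X_{-\alpha}$ to be the transpose of $X_\alpha$. On a $G$-module $u_\alpha(c)$ acts as $\sum_jc^jX_\alpha^{(j)}$.

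We take $x=e_1$ and $x'=e_{1'}$, so that a word of weight $\mu$ has level $\mu_1$. The root subgroups for the roots $-\ve_1\pm\ve_i$, $i>1$, give a family \eqref{eq.family} for each of the other letters $y$. The root $-2\ve_1$ gives the second family of Lemma~\ref{lem.leading}(i).

\begin{cor}
Let $z\in\ot^wV$ be nonzero and homogeneous of level at least $q-1$. Assume that $X_\alpha^{(j)}z=0$ for $0<j<q$ and all roots $\alpha$ with negative first coordinate. Then $z$ has a weight $\mu$ such that $w-n(q-1)-|\mu|$ is even and nonnegative.
\end{cor}

\begin{proof}
Take a word occurring in $z$ with the least number $a$ of letters $e_1$. Then $a\ge q-1$. This word has at least $q-1$ letters $e_{1'}$ by Lemma~\ref{lem.twoletters}, and at least $q-1$ of each remaining letter by Lemma~\ref{lem.leading}(ii). Deleting $q-1$ copies of every letter leaves a word of the same weight $\mu$ and of length $w-n(q-1)$.
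\end{proof}

We will often use that $\sum_{c\in k}c^a$ is $-1$ if $a$ is a positive multiple of $q-1$, and is $0$ for all other $a\ge0$.

\begin{thm}\label{thm.invariants}
We have $(\ot^wV)^\Gamma\ne(\ot^wV)^G$ if and only if $w=(n+i)(q-1)+2j$ for certain integers $i\ge1$ and $j\ge0$.
\end{thm}

\begin{proof}
Let $t$ be fixed by $\Gamma$. Its weights lie in $(q-1)\mb Z^m$, since it is fixed by $T\cap\Gamma$, and they are permuted by the Weyl group. If $t$ has weight zero, then it is fixed by $T$ and by all $u_\alpha(1)$, and these generate $G$. So if $t$ is not fixed by $G$, then its component $z$ of highest level has level at least $q-1$. By Lemma~\ref{lem.leading}(i) the Corollary applies to $z$, and it gives a weight $\mu$ with $|\mu|=i(q-1)$, $i\ge1$. So $w$ has the stated form.

Conversely, the tensor
$$t=\sum_{v\in k^n}v^{\ot(n+i)(q-1)}$$
is fixed by $\Gamma$. A word with $(i+1)(q-1)$ letters $e_1$ and $q-1$ of every other letter has coefficient $(-1)^n$ in $t$, and its weight is $i(q-1)\ve_1\ne0$. Let $\omega\in V\ot V$ be a nonzero $G$-invariant. Then $t\ot\omega^{\ot j}$ is fixed by $\Gamma$ and not by $T$.
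\end{proof}

\section{Schur--Weyl duality over a finite field}\label{s.duality}

\begin{thm}\label{thm.duality}
The following holds.
\begin{enumerate}[(i)]
\item $\End_\Gamma(T^{\le s}(V))$ is the image of $\mf B_{\le s}(n)$ if and only if $2s<(n+1)(q-1)$.
\item $\End_{\mf B_{\le s}(n)}(T^{\le s}(V))=\mc E^{\le s}(\Gamma)$ if and only if $s<q$.
\item $\End_\Gamma(\ot^sV)$ is the image of $\mf B_s(n)$ if and only if $q$ is odd and $2s<(n+1)(q-1)$, or $q$ is even and $2s<(n+2)(q-1)$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\Hom_K(\ot^rV,\ot^{r'}V)\cong\ot^{r+r'}V$ as $G$-modules, (i) and (iii) follow from \eqref{eq.tange} and Theorem~\ref{thm.invariants}.

(ii).\ By \eqref{eq.tange} we must decide when $\mc E^{\le s}(\Gamma)=\mc E^{\le s}(G)$. For $s<q$ we use interpolation as in \cite[\S4]{BD}. On $T^{\le s}(V)$ the operator $u_\alpha(c)$ is a polynomial in $c$ of degree at most $s$. So for each $c\in K$ it is a linear combination of the $u_\alpha(c')$, $c'\in k$. The root subgroups generate $G$, so the two algebras are equal.

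Now let $s\ge q$. Denote the matrix entries of an endomorphism which preserves each $\ot^rV$ by $a_{\bi,\bj}$, where $\bi$ and $\bj$ are sequences of indices of equal length. Write $i^q$ for the sequence of $q$ copies of $i$. Since $c^q=c$ on $k$, the elements of $\mc E^{\le s}(\Gamma)$ satisfy
\begin{equation}\label{eq.frobenius}
a_{i^q\bi,\,j^q\bj}=a_{i\bi,\,j\bj}\qquad\text{for all $i,j$ and all $\bi,\bj$ of equal length at most }s-q.
\end{equation}
An element of $G$ with an entry outside $k$ does not satisfy these equations.
\end{proof}

Lemma~\ref{lem.leading} applies to the other classical groups as well. In the next theorem $n$ need not be even.

\begin{thm}\label{thm.other}
The following holds.
\begin{enumerate}[(i)]
\item Let $n\ge2$. Then $\End_{\GL_n(k)}(\ot^sV)$ is spanned by the place permutations if and only if $s<n(q-1)$.
\item Let $q$ be odd, let $n\ge3$ and let $\Ort(Q)\subseteq\GL_n(k)$ be the group of a nondegenerate quadratic form $Q$ on $k^n$. Then $\End_{\Ort(Q)}(\ot^sV)$ is the image of the orthogonal Brauer algebra if and only if $2s<(n-1)(q-1)$.
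\end{enumerate}
\end{thm}

\begin{proof}
For the groups of $K$-points the centralisers are as described, for all $s$; see \cite{DeCProc} and \cite{DH}. So again we have to compare invariants.

(i).\ Take $W=V\oplus V^*$ with letters $e_i$ and $e_i^*$, and put $x=e_1$ and $x'=e_1^*$. Let $t\in(\ot^sV)\ot(\ot^sV^*)$ be fixed by $\GL_n(k)$ and not by $\GL_n(K)$. As in the proof of Theorem~\ref{thm.invariants}, $t$ has a nonzero weight. Its coordinates are multiples of $q-1$ with sum zero, and the weights of $t$ are permuted by $\Sym_n$. So the component $z$ of $t$ of highest level has level at least $q-1$. The transvections $e_1\mapsto e_1+ce_i$, $i>1$, act on $W$ as in \eqref{eq.family} with $y=e_i$. By Lemma~\ref{lem.leading} some word occurring in $z$ has each $e_i$ at least $q-1$ times. Hence $s\ge n(q-1)$.

For $s=n(q-1)$ consider $\sum_{v,\xi}\xi(v)^{q-1}v^{\ot s}\ot\xi^{\ot s}$, where $v\in k^n$ and $\xi\in(k^n)^*$. Take a word of $(\ot^sV)\ot(\ot^sV^*)$ with no letter $e_1$, with $2(q-1)$ letters $e_2$ and with $q-1$ of every other letter. In its coefficient only the term $(\xi_1v_1)^{q-1}$ of $\xi(v)^{q-1}$ survives summation over $v_1$, so the coefficient is $1$. The word has nonzero weight. For larger $s$ we tensor with copies of $\id_V$.

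(ii).\ Choose a basis of $k^n$ consisting of isotropic vectors $x,x'$ with $Q(x+x')=1$ and a basis of their orthogonal complement. For each $y$ in the latter basis we have the orthogonal transformations \eqref{eq.family} with $\kappa=-Q(y)$ and $\kappa_v=Q(v)+Q(y)-Q(v+y)$. Let $t\in\ot^{2s}V$ be fixed by $\Ort(Q)$. Its levels are multiples of $q-1$, and they are symmetric about $0$, since $\Ort(Q)$ contains the reflection which interchanges $x$ and $x'$.

If $t$ has level zero, then it is fixed by the torus which defines the level, and therefore by the above $u(c)$ for all $c\in K$. These generate the unipotent radical of the stabiliser of $Kx'$. This radical and its conjugate under the reflection generate $\SO_n(K)$, so $t$ is fixed by $\Ort_n(K)$. Otherwise Lemma~\ref{lem.leading} gives a word with at least $q-1$ copies of each letter other than $x'$, and $2s\ge(n-1)(q-1)$.

Conversely, in $\sum_{v\in k^n}Q(v)^{q-1}v^{\ot(n-1)(q-1)}$ a word with $q-1$ copies of each letter other than $x'$ has coefficient $(-1)^n$. This is seen by summing first over the $x'$-coordinate of $v$. The word has nonzero level. For larger even degrees we tensor with copies of the invariant $2$-tensor.
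\end{proof}

\section{The double centraliser theorem}\label{s.doublecentraliser}

Let $\rho=(m,m-1,\ldots,1)$ be half the sum of the positive roots and put
$$N=|2(q-1)\rho|=m(m+1)(q-1).$$
Our reference for representations of $G$ is \cite{Jan}. We write $L(\lambda)$, $\Delta(\lambda)$ and $\nabla(\lambda)$ for the simple, Weyl and induced modules of highest weight $\lambda$. We have $L(\lambda)^*\cong L(\lambda)$ and $\nabla(\lambda)^*\cong\Delta(\lambda)$. A suitable product of alternating tensors is a highest weight vector of weight $\lambda$ in $\ot^{|\lambda|}V$. A superscript $[\ell]$ denotes the twist by the $q$-th power map and a subscript $\ell$ denotes the corresponding Frobenius kernel.

\begin{prop}\label{prop.faithful}
The group algebra $K\Gamma$ acts faithfully on $T^{\le s}(V)$ if and only if $s\ge N$. In that case every indecomposable projective $K\Gamma$-module is a direct summand of $T^{\le s}(V)$.
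\end{prop}

\begin{proof}
For $s\ge N$ we use the standard device of tensoring with the Steinberg module ${\rm St}=L((q-1)\rho)$. By theorems of Steinberg, see \cite{Hum}, the simple $K\Gamma$-modules are the $L(\mu)$ for which $\nu=(q-1)\rho-\mu$ is dominant, and ${\rm St}$ is projective and injective for $K\Gamma$. So ${\rm St}$ is a direct summand of every $K\Gamma$-module of which it is a composition factor. This applies to $\ot^{N/2}V$ and to $(\ot^{|\nu|}V)\ot L(\mu)$. From the second we get a nonzero homomorphism from the projective module ${\rm St}\ot(\ot^{|\nu|}V)$ to $L(\mu)$. From the first it then follows that the projective cover of $L(\mu)$ is a summand of $\ot^rV$ for $r=N/2+|\nu|=N-|\mu|$.

Now let $r<N$ and let $t$ lie in the image of $\sum_{g\in\Gamma}g$ on $\ot^rV$. The root subgroups for the $m(m+1)/2$ roots $\alpha=\ve_i+\ve_j$, $i\le j$, generate their direct product. So $t$ lies in the image of the product of the corresponding operators
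$$\sum_{c\in k}u_\alpha(c)=-\sum_{j\ge1}X_\alpha^{(j(q-1))}.$$
Each of them raises the coordinate sum of a weight by at least $2(q-1)$. So all weights of $t$ have coordinate sum at least $N-r>0$. But $t$ is fixed by $\Gamma$ and the Weyl group contains $-1$. Hence $t=0$.
\end{proof}

From here until Theorem~\ref{thm.doublecentraliser} we assume that
\begin{equation}\label{eq.p}
p\ge2(m^2+m-1).
\end{equation}
We will construct one endomorphism $b$ of $T^{\le N-1}(V)$ which obstructs the double centraliser theorem for all $s$ with $q\le s<N$. First we need some control over the $\Gamma$-invariants that are not $G$-invariant.

Let $\Lambda$ be the set of nonzero dominant weights $\lambda$ with $|\lambda|<2m^2$. For $\lambda\in\Lambda$ and every positive root $\alpha$ we have $\langle\lambda+\rho,\alpha^\vee\rangle\le|\lambda|+2m-1\le p$. So $\Delta(\lambda)=L(\lambda)=\nabla(\lambda)$ by \cite[II.5.6]{Jan}, and this module embeds in $\ot^{|\lambda|}V$. For a $G$-module $M$ let $M_+$ be the sum of the images of all $G$-homomorphisms $L(\lambda)\ot L(\lambda)^{[\ell]}\to M$ with $\lambda\in\Lambda$.

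\begin{lem}\label{lem.lang}
If $M\cong\ot^wV$ with $w<2N$, then $M^\Gamma\subseteq M^G+M_+$.
\end{lem}

\begin{proof}
By a theorem of Donkin and Koppinen \cite[II.4.20]{Jan}, the $G\times G$-module $K[G]$ has an ascending filtration with one factor $\nabla(\lambda)\ot\nabla(\lambda)$ for each dominant $\lambda$. The factors may be taken in any order which refines the dominance order, and we take $|\lambda|$ weakly increasing. By \cite[Prop.~2.4]{BNP} the Lang map identifies $K[G/\Gamma]$ with $K[G]$, where $G$ acts through the map $G\to G\times G$ whose components are the identity and the $q$-th power map.

Let $0\ne f\in M^\Gamma$. It defines a $G$-homomorphism $M^*\to K[G/\Gamma]$, $\xi\mapsto(g\mapsto\xi(gf))$. Let $A$ be the smallest member of the filtration that contains the image, and let $\lambda$ belong to its top factor. The dual map $A^*\to M$ sends evaluation at $1$ to $f$, and it is nonzero on the submodule $\Delta(\lambda)\ot\Delta(\lambda)^{[\ell]}$. This submodule is generated by $v^-\ot v^+$, where $v^-$ is a lowest and $v^+$ a highest weight vector: apply first the negative and then the positive root subgroups. So the image $z$ of $v^-\ot v^+$ in $M$ is nonzero. It has weight $(q-1)\lambda$ and it is killed by $X_\alpha^{(j)}$ for $\alpha<0$ and $0<j<q$. If $\lambda\ne0$, then the Corollary to Lemma~\ref{lem.leading} gives $(n+|\lambda|)(q-1)\le w<2N$, that is, $|\lambda|<2m^2$.

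So all factors of $A$ belong to weights in $\Lambda\cup\{0\}$. They are both Weyl modules and induced modules for $G\times G$, and therefore $A$ is their direct sum by \cite[II.4.13]{Jan}. So the image of $A^*$ lies in $M^G+M_+$.
\end{proof}

Put $\beta=2\ve_m$ and let $S\cong\SL_2$ be generated by the root subgroups for $\pm\beta$. It acts only on the letters $e_m$ and $e_{m'}$. Let $P\supseteq B$ be the parabolic subgroup with Levi factor $TS$, let $R^+$ be its unipotent radical and let $R^-$ be the opposite of $R^+$. The weight
$$\sigma=(q-1)(2\rho-\beta)$$
is a character of $P$. It is dominant, $\sigma_m=0$ and $|\sigma|=N-2(q-1)$.

Let $I^+$ be the product, in some order, of the $X_\alpha^{(q-1)}$ for the positive roots $\alpha\ne\beta$. Let $I^-$ be the product of the $X_{-\alpha}^{(q-1)}$ in the reverse order. For $m=1$ both products are $1$. The element $I^\pm$ has weight $\pm\sigma$, which is the extreme weight of $\Dist(R^\pm_\ell)$. So it is killed on both sides by the augmentation ideal, that is, it spans the line of integrals of this Hopf algebra. Since $S$ normalises $R^\pm$ and has no nontrivial characters, $S$ commutes with $I^\pm$.

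Put $q_0=q/p$ and
$$H=\sum_{a=0}^{q-2}(-1)^a\frac{q_0}{a+1}\,X_{-\beta}^{(a)}X_\beta^{(a)}.$$
The coefficients lie in $\mb Z_{(p)}$ and are read modulo $p$. This is a rescaled truncation of the well-known extremal projector of $\mf{sl}_2$ in weight zero. Let $\pi_\sigma$ be the projection onto the $\sigma$-weight space. We define
$$b=I^-H\pi_\sigma I^+\in\End_K(T^{\le N-1}(V)).$$
Then $b$ preserves each $\ot^rV$ and commutes with all $G$-endomorphisms. Its image has weight zero and its matrix with respect to the basis of words is symmetric.

\begin{lem}\label{lem.invariant}
Let $r<N$ and $t\in b(\ot^rV)$. Then $t=I^-y$ for some $S$-invariant $y\in\ot^rV$ of weight $\sigma$, and $t$ is $G$-invariant.
\end{lem}

\begin{proof}
Let $v$ be a word of length $r$ and weight $\sigma$. It has equally many letters $e_m$ and $e_{m'}$, and at most $q-2$ of each, since $r-|\sigma|<2(q-1)$. Over $\mb Q$ we have
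$$X_\beta X_{-\beta}^{(a)}X_\beta^{(a)}v=(a+1)\big(X_{-\beta}^{(a)}X_\beta^{(a+1)}+X_{-\beta}^{(a-1)}X_\beta^{(a)}\big)v,$$
where $X_{-\beta}^{(-1)}=0$. So the sum $X_\beta Hv$ telescopes to a multiple of $X_{-\beta}^{(q-2)}X_\beta^{(q-1)}v=0$. Hence $Hv$ is $\SL_2$-invariant over $\mb Q$, and its reduction modulo $p$ is $S$-invariant. If $t=bt_0$, then $y=H\pi_\sigma I^+t_0$ is as required. For $m=1$ this is all we need. So let $m\ge2$. Then $q$ is odd by \eqref{eq.p}.

Let $C$ be the space of vectors in $\ot^rV$ on which $P_\ell$ acts by $\sigma$. It is $P$-stable and its weights lie in $\sigma+q\mb Z^m$. Since $H$ commutes with $I^+$, the vector $y$ lies in the image of $I^+$. So it is fixed by $R^+_\ell$, and $y\in C$. We claim that $I^-C$ is $P$-stable.

As $G$ has no nontrivial characters, a nonzero right integral of $\Dist(G_\ell)$ is fixed by $\Ad(G)$, and so it is also a left integral. Multiplication gives $\Dist(G_\ell)\cong\Dist(R^-_\ell)\ot\Dist(P_\ell)$, so this integral has the form $I^-I_P$ with $I_P$ a right integral of $\Dist(P_\ell)$. The group $P$ acts on $KI_P$ by a character, and comparing weights we see that it is $\sigma$. So $hI_P=\Ad(h)I_P=\sigma(h)I_P$ for $h\in\Dist(P_\ell)$, and
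$$\Dist(G_\ell)I_P\cong\Dist(G_\ell)\ot_{\Dist(P_\ell)}K_\sigma.$$
Therefore every $h\in\Dist(G_\ell)$ with $hI_P=0$ kills $C$. For $g\in P$ this applies to $h=\Ad(g)I^--\sigma(g)^{-1}I^-$, since $\Ad(g)$ fixes $I^-I_P$. So $gI^-y'=\sigma(g)^{-1}I^-gy'$ for all $y'\in C$, which proves the claim.

Suppose that $t$ is not fixed by $B$. Then the $B$-submodule of $I^-C$ that it generates contains a $B$-eigenvector whose weight is a nonzero sum of positive roots. This weight is dominant and of the form $q\nu$. Since it lies in the root lattice and $q$ is odd, we have $|\nu|\ge2$. Now $\sigma+q\nu$ is a weight of $C$, so $r\ge|\sigma|+2q>N$, a contradiction. So $t$ is fixed by $B$ and hence by $G$.
\end{proof}

\begin{prop}\label{prop.commutes}
The endomorphism $b$ commutes with $\End_\Gamma(T^{\le N-1}(V))$.
\end{prop}

\begin{proof}
Let $r,r'<N$ and put $M=\Hom_K(\ot^rV,\ot^{r'}V)$. We first show that $fb=0$ for all $f\in M_+$. Let $\lambda\in\Lambda$. A $G$-homomorphism $L(\lambda)\ot L(\lambda)^{[\ell]}\to M$ amounts to a $G$-homomorphism
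$$\psi:L(\lambda)^{[\ell]}\ot(\ot^rV)\to(\ot^{r'}V)\ot L(\lambda)\subseteq\ot^{r'+|\lambda|}V.$$
We have to show that $\psi(L(\lambda)^{[\ell]}\ot t)=0$ for every $t=I^-y$ as in Lemma~\ref{lem.invariant}.

Let $v\in L(\lambda)^{[\ell]}$ be a nonzero vector of weight $q\nu$, where $\nu=(\lambda_m,\ldots,\lambda_1)$. It is fixed by $G_\ell$. So $z=\psi(v\ot y)$ is killed by $X_{-\beta}^{(j)}$ for $0<j<q$. The weight $\sigma+q\nu$ of $z$ has nonnegative coordinates and its last coordinate is $q\lambda_1\ge q$. By Lemma~\ref{lem.twoletters}, a word occurring in $z$ has at least $q-1$ letters $e_{m'}$. Its length is therefore at least
$$|\sigma|+q|\lambda|+2(q-1)=N+q|\lambda|>r'+|\lambda|.$$
So $z=0$ and $\psi(v\ot t)=I^-z=0$. Since $t$ is $G$-invariant and $L(\lambda)^{[\ell]}$ is simple, we get $\psi(L(\lambda)^{[\ell]}\ot t)=0$.

Transposition of matrices maps $M_+$ into $\Hom_K(\ot^{r'}V,\ot^rV)_+$, because the automorphism $g\mapsto(g^T)^{-1}$ of $G$ is inner. So for $f\in M_+$ we also have $bf=(f^Tb)^T=0$. Since $b$ commutes with the elements of $M^G$, the result follows from Lemma~\ref{lem.lang}.
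\end{proof}

It remains to show that $b$ is already nonzero in a degree well below $N$.

\begin{lem}\label{lem.nonzero}
Assume that $m\ge2$ or $q\ge4$. Then $b$ is nonzero on $\ot^dV$ for some $d$ with $1\le d\le N-q$.
\end{lem}

\begin{proof}
If $m=1$ and $q=p\ge5$, then $b$ fixes the $G$-invariants and we take $d=2$. In the other cases the dominant weight
$$\lambda=\sigma+(q_0-1)\beta=2(q_0-1)\rho+q_0(p-1)(2\rho-\beta)$$
is nonzero, and we take $d=|\lambda|=N-2(q-q_0)\le N-q$. A word of length $d$ and weight $\sigma$ has at most $q_0-1$ letters $e_{m'}$, so it is killed by the terms of $H$ with $a\ge q_0$. The terms with $a<q_0-1$ vanish modulo $p$. So on $\ot^dV$ we have $b=\pm D^TD$, where $D=X_\beta^{(q_0-1)}\pi_\sigma I^+$.

Let $Y\subseteq\ot^dV$ be the tensor product of the exterior powers of $V$ given by the columns of the partition $\lambda$. Since $p>m$, it is the image of a $G$-equivariant idempotent with a symmetric matrix. So the standard bilinear form is nondegenerate on $Y$, and $D$ and $D^T$ are adjoint on $Y$. The highest weight of $Y$ is $\lambda$, and its $\lambda$-weight space is a line $Kv$. As a summand of $\ot^dV$ the module $Y$ is tilting \cite[II.E.7]{Jan}, so $v$ generates a copy of $\Delta(\lambda)$. Since $DY\subseteq Kv$, it suffices to show that
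$$D^Tv=I^-X_{-\beta}^{(q_0-1)}v\ne0.$$
Indeed, $D$ is then nonzero on $Y$, so $DY=Kv$ and $D^TDY\ne0$.

For a weight $\mu$ let $F(\mu)$ be the space of $\varphi\in K[G]$ with $\varphi(gh)=\mu(h)\varphi(g)$ for all $g\in G$ and $h\in B$. By \cite[II.2.13]{Jan}, $F(\lambda)$ consists of the functions $g\mapsto\xi(gv)$, $\xi\in\Delta(\lambda)^*$. We evaluate functions on $\prod_{\alpha>0}u_{-\alpha}(c_\alpha)$, with the roots ordered as in $I^-$ and $\beta$ last, and regard them as polynomials in the $c_\alpha$. We then need an element of $F(\lambda)$ in which the monomial
\begin{equation}\label{eq.monomial}
c_\beta^{\,q_0-1}\prod_{\alpha\ne\beta}c_\alpha^{\,q-1}
\end{equation}
has nonzero coefficient.

The varieties $G/B$ and $G/P$ are Frobenius split; see \cite{MR} or \cite[Thm.~2.2.5]{BK}. A splitting of a smooth variety is given by a section of the $(1-p)$-th power of the canonical bundle. In local coordinates this section contains the product of the $(p-1)$-th powers of the coordinates with coefficient $1$, and no other monomial with all exponents congruent to $-1$ modulo $p$; see \cite[Thm.~1.3.8]{BK}. So there is a function $\varphi_1\in F(2(p-1)\rho)$ with this property in all the $c_\alpha$. There is also a function $\varphi_2\in F((p-1)(2\rho-\beta))$ which does not involve $c_\beta$ and has this property in the other $c_\alpha$. Then
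$$\varphi_2^{\,q_0}\prod_{i=0}^{\ell-2}\varphi_1^{\,p^i}\in F(\lambda).$$
Comparing exponents successively modulo $p,p^2,\ldots,p^{\ell-1}$, we see that \eqref{eq.monomial} arises in this product only from the distinguished monomial of each factor. So its coefficient is $1$.
\end{proof}

We now drop the standing assumption \eqref{eq.p}.

\begin{thm}\label{thm.doublecentraliser}
Consider the double centraliser theorem for $\Gamma=\Sp_{2m}(k)$ acting on $T^{\le s}(V)$.
\begin{enumerate}[(i)]
\item It holds if $s<q$ or $s\ge m(m+1)(q-1)$ or $(m,q,s)=(1,3,3)$.
\item It fails if $q\le s<(2m+1)(q-1)/2$.
\item If $p\ge2(m^2+m-1)$, then it holds only in the cases listed in (i).
\end{enumerate}
\end{thm}

\begin{proof}
(i).\ For $s<q$ the algebra $\mc E^{\le s}(\Gamma)$ is a centraliser by Theorem~\ref{thm.duality}(ii), so it is its own double centraliser. For $s\ge N$ the module $T^{\le s}(V)$ is a generator for $K\Gamma$ by Proposition~\ref{prop.faithful}, and a generator has the double centraliser property \cite[Thm.~17.8]{AF}.

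Let $(m,q,s)=(1,3,3)$. The simple modules $K$, $V$ and ${\rm St}$ lie in three different blocks, since $-1\in\Gamma$ acts nontrivially on $V$ and ${\rm St}$ is projective. By the proof of Proposition~\ref{prop.faithful} the projective covers of $V$ and ${\rm St}$ are summands of $T^{\le3}(V)$. The component in the principal block is $K\oplus K$, because $V\ot V=K\oplus{\rm St}$. So $T^{\le3}(V)$ is a generator for $\mc E^{\le3}(\Gamma)$.

(ii).\ By Theorem~\ref{thm.duality}(i) the double centraliser is $\End_{\mf B_{\le s}(n)}(T^{\le s}(V))$. By Theorem~\ref{thm.duality}(ii) this is not $\mc E^{\le s}(\Gamma)$.

(iii).\ Let $q\le s<N$ and $(m,q,s)\ne(1,3,3)$. Then $m\ge2$ or $q\ge4$, so $b$ has a nonzero entry in a degree $d$ as in Lemma~\ref{lem.nonzero}. Since
$$0\le d-1\le(s-q)+(N-1-s),$$
we can write this entry as $b_{i\bi_1\bi_2,\,j\bj_1\bj_2}$, where $\bi_1,\bj_1$ have equal length at most $s-q$ and $\bi_2,\bj_2$ have equal length $r\le N-1-s$. Define an endomorphism $a$ of $T^{\le s}(V)$, preserving each tensor power, by
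$$a_{\bi,\bj}=b_{\bi\bi_2,\,\bj\bj_2}.$$
For $f\in\End_\Gamma(T^{\le s}(V))$, Proposition~\ref{prop.commutes} shows that $b$ commutes with $f\ot\id_{\ot^rV}$. Hence $a$ commutes with $f$. So $a$ lies in the double centraliser of $\mc E^{\le s}(\Gamma)$.

The image of $b$ has weight zero, so the word with indices $i\bi_1\bi_2$ has weight zero. The word with indices $i^q\bi_1\bi_2$ therefore has nonzero weight, and the corresponding row of $b$ vanishes. Thus
$$a_{i^q\bi_1,\,j^q\bj_1}=0\ne a_{i\bi_1,\,j\bj_1}.$$
By \eqref{eq.frobenius}, $a$ does not lie in $\mc E^{\le s}(\Gamma)$.
\end{proof}

\begin{rems}
1.\ Theorem~\ref{thm.doublecentraliser} gives the full answer for $\SL_2(k)$, and for each $m$ it gives the full answer in all but finitely many characteristics. We have not decided the cases with $m\ge2$, $p<2(m^2+m-1)$ and $(2m+1)(q-1)/2\le s<m(m+1)(q-1)$. The essential use of \eqref{eq.p} is the semisimplicity of the module $A$ in Lemma~\ref{lem.lang}. Theorems~\ref{thm.invariants} and \ref{thm.duality} and Proposition~\ref{prop.faithful} need no condition on $p$.\\
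2.\ In terms of functions, Proposition~\ref{prop.faithful} says that $m(m+1)(q-1)$ is the least $s$ for which every function on $\Sp_{2m}(k)$ is a polynomial of degree at most $s$ in the matrix entries.
\end{rems}

\end{document}
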